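# A Shanmugadhasan Canonical Transformation Adapted to All the Fourteen Constraints of Tetrad Gravity.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canonical tetrad gravity is studied on asymptotically flat Cauchy surfaces diffeomorphic to $R^3$. Every 3-metric is given a global system of covariant 3-coordinates which depends smoothly on it. This removes the Gribov ambiguity of the space diffeomorphisms and turns thirteen of the fourteen first class constraints into momenta on the whole phase space. A second canonical transformation turns all fourteen into momenta on an open set containing every maximal vacuum datum, however strong the field. The Dirac observables form the cotangent bundle of the conformal superspace of positive Yamabe type. Near any other vacuum datum the same normal form holds locally. The results are compared with earlier reductions of tetrad and metric gravity.

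## I. Introduction

In this paper all the constraints of tetrad gravity are put in the form of vanishing canonical momenta. The starting point is the formulation of Lusanna and Russo [1], where cotetrads are parametrized by lapse, shift, boost parameters and cotriads. Seven of its fourteen first class constraints have this form from the outset.

That formulation was designed for the search of a Shanmugadhasan canonical transformation [2]. This is a splitting of phase space into gauge variables, conjugate momenta whose vanishing is equivalent to the constraints, and Dirac observables. If the splitting is global in the observables, fixing the gauge variables gives a generalized radiation gauge.

Later work went part of the way. De Pietri, Lusanna, Martucci and Russo [3] reached thirteen constraints in 3-orthogonal gauges, in terms of partial differential equations which were left unsolved. Alba and Lusanna [4] gave an explicit basis adapted to ten constraints. The review [5] lists a basis adapted to all fourteen as an open problem. For metric gravity, Hájíček and Kijowski [6] proved a local splitting, assuming that the gauge orbits regularly foliate a Banach manifold. The global existence of the underlying gauge fixing was left open [7].

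We work in vacuum, with $c^3/16\pi G_N=1$, under the following assumptions.

i) The Cauchy surfaces are copies of $R^3$ with Cartesian coordinates $x$. All fields are smooth. We put $\langle x\rangle=(1+|x|^2)^{1/2}$ and write $1$ for the Euclidean metric.

ii) Fall-off is measured in the weighted Sobolev spaces $H^s_\beta$, with squared norm
$$\sum_{|\alpha|\le s}\int|\partial^\alpha f|^2\langle x\rangle^{2|\alpha|-2\beta-3}d^3x ,$$
and in $H_\beta=\bigcap_sH^s_\beta$. We fix $-1<b<-2/3$ and $a=-2-b$, so that $2b<a<-1$.

iii) The space $E_k$ consists of the fields whose part of parity $(-1)^k$ under $x\to-x$ lies in $H_{b+k}$ and whose other part lies in $H_{a+k}$. The spaces $E^s_k$ are defined likewise. Cotriads and 3-metrics lie in $1+E_0$, their momenta in $E_{-1}$, and the secondary constraints in $E_{-2}$. These are the Regge-Teitelboim conditions [8] in Sobolev form.

iv) The parameters of the gauge transformations generated by the secondary constraints lie in $E_1$. Asymptotic Poincaré transformations are therefore not gauge.

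No symmetry is excluded and no smallness is assumed. We prove three statements.

a) Thirteen constraints become momenta on the **whole phase space** (Theorem 2).

b) All fourteen become momenta, by a single transformation, on an open set containing **every point with zero York time and positive Yamabe class**. This set includes every maximal vacuum datum. The associated gauge has no Gribov copies (Theorem 3, the main result).

c) All fourteen become momenta in a neighbourhood of **any** vacuum datum (Theorem 4).

These are existence theorems, not closed formulas. We do not claim that one transformation adapted to all fourteen constraints covers the entire constraint surface.

In Section II the global 3-coordinates are constructed. In Section III they are used to Abelianize the constraints. Section IV contains the comparison with other approaches, and the Conclusions list what remains open. Appendix A collects the notations and the analytic tools.

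## II. A Global Parametrization of the 3-Coordinates.

Let $\mathcal M$ be the convex open set of Riemannian metrics in $1+E_0$. Let $G$ be the open set of maps $\psi\in x+E_1$ with $\det\partial\psi>0$. These maps are proper, hence diffeomorphisms, and $G$ is the group of space diffeomorphisms. Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1,\infty)$, and put $\chi_R=\chi(|x|^2/R^2)$.

A map $Z:\mathcal M\to x+E_1$ is called *covariant* if $Z(\psi^*g)=Z(g)\circ\psi$ for all $\psi\in G$. Its components are then three scalar fields built from $g$. It is called *regular* if it has two further properties.

(R1) For every $s\ge3$ it extends to a smooth map from the metrics in $1+E_0^{s+1}$ to $x+E_1^{s+2}$.

(R2) Its derivative has a transpose $dZ(g)^T$, which for every $s\ge2$ is bounded from $E^s_{-2}$ to $E^s_{-1}$ and depends smoothly on $g\in\mathcal M$.

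Harmonic coordinates are covariant and regular, but nothing forces them to be a chart away from infinity. The following theorem provides a substitute which is always a chart.

**Theorem 1.** *There is a smooth covariant map $\Phi:\mathcal M\to G$ with property (R2). It is a locally finite sum*
$$\Phi(g)=x+\sum_j\rho_j(g)\,[Z_j(g)-x], \tag{2.1}$$
*where the $Z_j$ are regular covariant maps and the $\rho_j$ are smooth $G$-invariant functions.*

The proof uses three lemmas. The first relies on the Runge argument by which Greene and Wu [9] embedded open manifolds by harmonic functions.

**Lemma 1.** *For every $g_0\in\mathcal M$ there is a regular covariant map $Z$ with $Z(g_0)\in G$.*

*Proof.* By Lemma A1 there is a unique $y(g)\in x+E_1$ with $\Delta_gy=0$. For $F\in C_c^\infty(R^3)$ there is a unique $v_F(g)\in E_0$ with $\Delta_gv_F=F\circ y$. By uniqueness, both transform as scalars.

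Take $g=g_0$. For large $R$ the map $\psi=y-\chi_R(y-x)$ belongs to $G$, and it equals $y$ for $|x|\ge R$. Hence there is a closed ball $B$ outside which $\partial y$ is invertible, and such that no point outside $B$ shares its $y$-value with another point. If $B'$ is an open ball disjoint from $B$, every element of $C_c^\infty(B')$ has the form $F\circ y$.

The corresponding functions $v_F$ separate the points and the tangent vectors of $B$. To see this, let $\mathcal G$ be the Green function of $\Delta_{g_0}$. If separation failed, either $\mathcal G(p,\cdot)-\mathcal G(p',\cdot)$ with $p\ne p'$, or a directional derivative of $\mathcal G(p,\cdot)$ with respect to $p$, would vanish on $B'$. By unique continuation [10] it would vanish everywhere off its poles, which is absurd.

By compactness, finitely many of these functions, $v=(v_1,\dots,v_m)$, embed $B$. Then $(y,v)$ is a proper embedding of $R^3$ in $R^{3+m}$. The compactly supported function $\psi-y$ is therefore the restriction of some $\kappa\in C_c^\infty(R^{3+m};R^3)$. For all $g\in\mathcal M$ define
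$$Z(g)=y(g)+\kappa\big(y(g),v(g)\big). \tag{2.2}$$
This map is covariant and $Z(g_0)=\psi$.

Inversion of $\Delta_g$ and composition with fixed smooth functions are smooth on Sobolev spaces, which gives (R1). The variations $\delta y$ and $\delta v$ arise from $\delta g$ through one differentiation, multiplications, and at least one application of $\Delta_g^{-1}$. By Lemma A1 the transposed operations act on the dual spaces with the same orders, which gives (R2). ∎

**Lemma 2.** *Every cover of $\mathcal M$ by invariant open sets has a subordinate, locally finite partition of unity by smooth invariant functions $\rho_j$. Their gradients are smooth maps $\mathcal M\to E_{-1}$.*

*Proof.* Let $g_0$ belong to an invariant open set $\mathcal O$, and take $Z$ from Lemma 1. On the invariant open set $\mathcal O_Z=Z^{-1}(G)$ put $\sigma(g)=(Z(g)^{-1})^*g$. This metric lies on the orbit of $g$ and depends only on that orbit. Put $\sigma_0=\sigma(g_0)$.

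Choose $s\ge2$ and $\epsilon>0$ such that every smooth $\sigma$ with $\|\sigma-\sigma_0\|_{E^s_0}\le\epsilon$ lies in $\mathcal O$ and satisfies $\sigma\le2\sigma_0$. Define
$$f(g)=\chi\big(\|\sigma(g)-\sigma_0\|^2_{E_0^s}/\epsilon^2\big)$$
on $\mathcal O_Z$, and $f=0$ elsewhere.

Suppose $g_n\to g$ and $f(g_n)\ne0$. Then $g_n\le2Z(g_n)^*\sigma_0$. Since $Z$ is continuous on all of $\mathcal M$, we get $g\le2Z(g)^*\sigma_0$. Thus $\partial Z(g)$ is everywhere invertible, so $g\in\mathcal O_Z$, and by continuity $g\in\mathcal O$. Hence $f$ is smooth on $\mathcal M$ and supported in $\mathcal O$.

The gradient of the squared norm lies in $E_{-1}$, because $a+b=-2$. Moreover $\delta\sigma=(Z^{-1})^*(\delta g-\mathcal L_\xi g)$ with $\xi=(\partial Z)^{-1}\delta Z$. By (R2), the gradient of $f$ is a smooth map into $E_{-1}$.

Since $\mathcal M$ is second countable, we can select a sequence $f_j$ of such functions for which the interiors of the sets $\{f_j=1\}$ cover $\mathcal M$. Take $\rho_j=f_j\prod_{l<j}(1-f_l)$. ∎

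**Lemma 3.** *The group $G$ is contractible.*

*Proof.* On a compact family in $G$, the quantity $|\partial\psi-1|+|\psi-x|/\langle x\rangle$ tends uniformly to zero at infinity. For large $R$ the homotopy
$$x+(1-\lambda+\lambda\chi_R)(\psi-x),\qquad0\le\lambda\le1,$$
therefore stays in $G$. It moves the family into the diffeomorphisms supported in a fixed ball.

By Hatcher's proof of the Smale conjecture [11], the group of diffeomorphisms of a 3-ball fixing its boundary is contractible. So all homotopy groups of $G$ vanish. An open subset of a Fréchet space has the homotopy type of a CW complex [12], and $G$ is therefore contractible. ∎

*Proof of Theorem 1.* The maps of Lemma 1 trivialize $\mathcal M\to\mathcal M/G$ over the sets $\mathcal O_Z/G$. By Lemma 2 this principal bundle is numerable. A numerable bundle with contractible fibre has a continuous section [13]. Hence there is a continuous covariant map $\Phi_0:\mathcal M\to G$, which we now smooth.

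Given $g_0$, take $Z$ from Lemma 1. The element $c(g)=\Phi_0(g)\circ Z(g)^{-1}$ of $G$ is continuous and invariant on $\mathcal O_Z$. The map $Z'=c(g_0)\circ Z$ is regular and covariant, and
$$Z'(g)\circ\Phi_0(g)^{-1}=c(g_0)\circ c(g)^{-1}.$$
On an invariant neighbourhood of $g_0$, the Jacobian matrix of this map differs from the identity by less than $1/2$ in operator norm, at every point of $R^3$.

Apply Lemma 2 to these neighbourhoods, call $Z_j$ the corresponding maps $Z'$, and define $\Phi$ by (2.1). The Jacobian matrix of $\Phi(g)\circ\Phi_0(g)^{-1}$ is a convex combination of matrices within $1/2$ of the identity. Hence $\Phi(g)\in G$.

Covariance is preserved because composition with $\psi$ is linear and $\sum_j\rho_j=1$. Property (R2) follows from
$$d\Phi^TP=\sum_j\big(\rho_j\,dZ_j^TP+\langle P,Z_j-x\rangle\,d\rho_j\big).\qquad∎$$

Hatcher's theorem cannot be avoided. If a continuous covariant $\Phi:\mathcal M\to G$ exists, then $\psi\mapsto\Phi(\psi^*1)=\Phi(1)\circ\psi$ is a homeomorphism of $G$ which factors through a convex set. So $G$ must be contractible.

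## III. The Constraints in the New Variables.

### A. The Ten Primary Constraints.

The momenta of the lapse $N$, the shifts $N_{(a)}$ and the boost parameters $\varphi_{(a)}$ are seven of the constraints [1]. These variables play no role below, and any boundary conditions may be used for them.

For the rotation constraints we follow Refs. [3,4], using the polar decomposition $e=O\,g^{1/2}$ of the cotriad, with $O(x)\in SO(3)$. It is a pointwise diffeomorphism, with no condition on the eigenvalues of $g$. Its cotangent lift is defined by
$$\langle\tilde\pi,\delta e\rangle=\langle M,\delta O\,O^{-1}\rangle+\langle\pi,\delta g\rangle , \tag{3.1}$$
where $\tilde\pi$ is the cotriad momentum. Here $M$ is the antisymmetric part of $\tilde\pi e^T$, which is the rotation constraint.

Let $\Gamma$ be the manifold of the ten fields $(N,N_{(a)},\varphi_{(a)},O)$. The tetrad phase space is then $T^*\Gamma\times\mathcal P$, with
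$$\mathcal P=\mathcal M\times E_{-1},\qquad\Theta=\langle\pi,\delta g\rangle,\qquad\omega=\delta\Theta .$$
The primary constraints define the zero section of $T^*\Gamma$. In any chart of $\Gamma$ they are ten vanishing momenta.

On this zero section the secondary constraints are equivalent to the ADM ones (Section IV of Ref. [1]). With $\mu=\sqrt{\det g}$ these are
$$H=\mu^{-1}\Big(\pi^{ij}\pi_{ij}-\tfrac12(\mathrm{tr}\,\pi)^2\Big)-\mu R(g),\qquad J_i=-2\nabla_j\pi_i{}^j. \tag{3.2}$$
Let $\mathcal C\subset\mathcal P$ be their zero set. It remains to Abelianize $H$ and $J$ on $\mathcal P$.

We shall use $\langle J,\xi\rangle=\langle\pi,\mathcal L_\xi g\rangle$ and its consequence, valid for a field-dependent $\psi\in G$,
$$\langle\psi^*\pi,\delta(\psi^*g)\rangle=\langle\pi,\delta g\rangle+\langle J,\delta\psi\circ\psi^{-1}\rangle . \tag{3.3}$$

### B. The Supermomentum Constraints.

Define $P\in E_{-2}$, $\sigma$ and $p$ by
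$$J_i=P_\alpha\,\partial_i\Phi^\alpha,\qquad\sigma=(\Phi^{-1})^*g,\qquad p=(\Phi^{-1})^*(\pi-d\Phi^TP). \tag{3.4}$$

**Theorem 2.** *The map $(g,\pi)\mapsto(\Phi,P;\sigma,p)$ is a diffeomorphism of all of $\mathcal P$ onto $G\times E_{-2}\times\mathcal R'$, where*
$$\mathcal R'=\{(\sigma,p):\ \Phi(\sigma)=x,\ J(\sigma,p)=0\}.$$
*It satisfies $\Theta=\langle P,\delta\Phi\rangle+\langle p,\delta\sigma\rangle$, and $J=0$ is equivalent to $P=0$. Thus thirteen constraints of tetrad gravity are momenta on the whole phase space.*

*Proof.* Covariance gives $\Phi(\sigma)=x$ and $d\Phi(\mathcal L_\xi g)=\xi^i\partial_i\Phi$. Therefore $\langle d\Phi^TP,\mathcal L_\xi g\rangle=\langle J,\xi\rangle$, and $\pi'=\pi-d\Phi^TP$ has zero supermomentum.

By (3.3), $\langle\pi',\delta g\rangle=\langle p,\delta\sigma\rangle$, which gives the formula for $\Theta$. The inverse map is $g=\Phi^*\sigma$, $\pi=\Phi^*p+d\Phi(g)^TP$. Both maps are smooth by Theorem 1. ∎

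Darboux charts for $\mathcal R'$ are given in the next Subsection.

### C. The Dirac Observables.

York's variables [14] are
$$\hat g=\mu^{-2/3}g,\qquad T=\tfrac23\,\mu^{-1}\mathrm{tr}\,\pi,\qquad A^{ij}=\mu^{2/3}\big(\pi^{ij}-\tfrac13g^{ij}\mathrm{tr}\,\pi\big).$$
With the convention $\partial_tg=-2NK$ for the extrinsic curvature, $T=\frac43\mathrm{tr}K$. One has
$$\Theta=\Theta'+\delta\langle T,\mu-1\rangle,\qquad\Theta'=\langle A,\delta\hat g\rangle+\langle1-\mu,\delta T\rangle. \tag{3.5}$$
So $(\hat g,T)$ may serve as configuration variables.

Let $\mathcal M_+$ be the set of metrics of positive Yamabe class, namely those for which the quadratic form of $-8\Delta_g+R(g)$ is coercive. It is open, invariant under $G$ and under conformal rescalings, and contains every metric with $R\ge0$. In particular it contains the metric of every maximal vacuum datum.

We use the following known result [15]. If $\hat g\in\mathcal M_+$ and $A\in H_{b-1}$, then
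$$-8\hat\Delta\phi+\hat R\phi=|A|^2\phi^{-7} \tag{3.6}$$
has exactly one positive solution with $\phi-1\in H_b$. By Lemma A1, $\phi-1\in E_0$.

For $A=0$ this gives the unique scalar-flat metric $\gamma(g)$ conformal to $g$. By Lemma A1 the map $\gamma$ is smooth on $1+E_0^{s+1}$ for $s\ge3$, and $d\gamma^T$ is bounded on $E_{-1}^s$. Our gauge variables are
$$Y=\Phi(\gamma(g))\in G,\qquad\theta=T\circ Y^{-1}\in E_{-1}. \tag{3.7}$$
They depend only on $(\hat g,T)$. The map $Y$ is covariant and $\theta$ is $G$-invariant. The derivative $D=dY(\hat g)$ has property (R2), and $D^T$ has trace-free values because $Y$ is conformally invariant.

The reduced phase space will be
$$\mathcal R=\{z\in\mathcal C:\ T=0,\ Y=x\},\qquad\omega_{\mathcal R}=\omega|_{\mathcal R}. \tag{3.8}$$
For $T=0$ the constraints say that $A$ is transverse and traceless (TT), and that $\phi=\mu^{1/6}$ solves (3.6). Hence $\mathcal R$ is the cotangent bundle of the conformal superspace of positive Yamabe type, represented by the metrics $\hat g$ with $Y(\hat g)=x$.

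Its Darboux charts come from York's decomposition. Fix such a metric $\hat g_0$, with conformal Killing operator $\mathbb L_0$. Let $h\in E_0$ be small and $p\in E_{-1}$ arbitrary, both TT with respect to $\hat g_0$.

There is a unique $\pi=p+\mathbb L_0w+\lambda\hat g_0^{-1}$, with $w\in E_0$, which is TT with respect to $\hat g_0+h$. Indeed the trace condition fixes $\lambda$ algebraically, and the equation for $w$ is a small perturbation of an isomorphism of Lemma A1. Rescale $(\hat g_0+h,\pi)$ by means of (3.6) and pull it back by $Y^{-1}$. The result is a point of $\mathcal R$, and (3.3) and (3.5) give $\Theta=\langle p,\delta h\rangle$.

To invert this map, find $\psi$ near $x$ such that $3\psi^*\hat g/\mathrm{tr}_0(\psi^*\hat g)=\hat g_0+h$ is transverse. Lemma A2 applies, since the linearization is $\mathrm{div}_0\mathbb L_0$. Then $p$ is the TT part of the transported and rescaled momentum. The same construction, with the Killing operator and without trace conditions or rescaling, gives Darboux charts for $\mathcal R'$.

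We next show that $\mathcal R$ contains no Gribov copies. Call $z,z'\in\mathcal C$ *gauge equivalent* if $z'$ is induced by an embedding $X$ onto a spacelike Cauchy surface of the maximal development [16] of $z$, and
$$X=(u,x+\xi)\quad\text{for large }|x|,\qquad(u,\xi)\in E_1 ,$$
in the wave coordinates of $z$. This is the finite form of the transformations generated by $H$ and $J$. It is an equivalence relation by Lemma A3.

**Lemma 4.** *Every gauge class containing a maximal datum meets $\mathcal R$ exactly once.*

*Proof.* If $z$ is maximal, then $(Y^{-1})^*z\in\mathcal R$. For uniqueness we adapt the usual maximum principle for maximal surfaces [17]. Let $z,z'\in\mathcal R$ be equivalent, and let $\Sigma,\Sigma'$ be their slices.

Near infinity $\Sigma'$ is a graph $t=u(x)$ with $u\in E_1$. Since both slices are maximal, (A5) gives $\Delta_0u\in H_{2b-1}$. By (A4), $u\to0$ at infinity. So the Lorentzian distance from $\Sigma$ tends to zero at infinity on $\Sigma'$.

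Suppose $\Sigma'$ meets the future of $\Sigma$. Then this distance has a maximum $d>0$ on $\Sigma'$, attained on a compact set. At a point of this set, a geodesic realizing $d$ is normal to both slices and has no interior focal points.

Move a small piece of $\Sigma$ forward, and a small piece of $\Sigma'$ backward, by $d/2$ along their normals. The resulting smooth surfaces $\Sigma_1$ and $\Sigma_2$ touch at the midpoint of the geodesic. By maximality of $d$, $\Sigma_2$ does not enter the future of $\Sigma_1$.

In vacuum, Raychaudhuri's equation gives future expansion $\le0$ on $\Sigma_1$ and $\ge0$ on $\Sigma_2$. By Hopf's strong maximum principle the two surfaces coincide near the midpoint. The set where $d$ is attained is therefore open as well as compact in $\Sigma'$, which is impossible.

The same argument applies to the past, so $\Sigma'=\Sigma$. Thus $z'=\psi^*z$ with $\psi\in G$, and $Y(z')=Y(z)\circ\psi$ forces $\psi=x$. ∎

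### D. The Superhamiltonian Constraint.

Let $\mathcal P_0=\{T=0,\ g\in\mathcal M_+\}$. No constraint is imposed on this set.

**Theorem 3.** *There are an open set $\mathcal U\subset\mathcal P$ containing $\mathcal P_0$ and a diffeomorphism $(Y,P;\theta,\Pi;\zeta)$ of $\mathcal U$ onto an open subset of*
$$(G\times E_{-2})\times(E_{-1}\times E_0)\times\mathcal R$$
*such that*
$$\omega=\delta P\wedge\delta Y+\delta\Pi\wedge\delta\theta+\omega_{\mathcal R},\qquad\mathcal C\cap\mathcal U=\{P=0,\ \Pi=0\}. \tag{3.9}$$
*Thus all fourteen constraints of tetrad gravity are momenta on $T^*\Gamma\times\mathcal U$. The gauge $Y=x$, $\theta=0$ meets exactly once each gauge class containing a maximal datum.*

The last statement is Lemma 4. We prove the rest in three steps. The Einstein evolution is used only on $\mathcal C$, and the directions off $\mathcal C$ are reached by an explicit translation of the momenta.

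*Step 1: slices with prescribed $\theta$.* Fix $\zeta_0\in\mathcal R$. For $z\in\mathcal C$ near $\zeta_0$ and small $u\in E_1$, let $z_u$ be the datum induced on the graph $t=u(x)$ in the development of $z$ (Lemma A3). Let $g_u$ be its metric. For small $\theta$ we want to solve
$$T(z_u)=\theta\circ Y(z_u). \tag{3.10}$$

Only finitely many terms of (2.1) matter near $\gamma(\zeta_0)$. Replace the corresponding $\rho_j$ by free parameters $t_j$:
$$T(z_u)=\theta\circ\Big(x+\sum_jt_j\,[Z_j(\gamma(g_u))-x]\Big). \tag{3.11}$$
For $u\in E_1^{s+2}$ the left side is a quasilinear elliptic operator with values in $E_{-1}^s$. By (R1) the right side is a smooth map into $E_{-1}^{s+2}$, so it is of lower order.

At $z=\zeta_0$, $\theta=0$, $u=0$ the linearization is
$$\tfrac43\big(-\Delta_g+K_{ij}K^{ij}\big),$$
which is an isomorphism $E_1\to E_{-1}$ whatever the size of the data. By Lemma A2, (3.11) has a unique small solution $u(z,\theta,t)$, depending smoothly on its arguments.

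It remains to solve the finite system $t_j=\rho_j(\gamma(g_{u(z,\theta,t)}))$. For $\theta=0$ the solution $u$ does not depend on $t$, so the Jacobian of this system at the base point is the identity. Hence (3.10) has a unique small solution $u(z,\theta)$, and it is smooth. Put
$$\Xi(z,\theta)=\big(Y(z_u)^{-1}\big)^*z_u,\qquad u=u(z,\theta).$$
This datum is gauge equivalent to $z$, and its gauge variables are $(x,\theta)$.

*Step 2: the splitting of $\mathcal C$.* Define
$$\zeta(z)=\Xi\big((Y(z)^{-1})^*z,\,0\big)\in\mathcal R .$$
By Lemma 4 the definitions obtained from different base points $\zeta_0$ agree. So $\zeta$ is smooth on a neighbourhood in $\mathcal C$ of the set of all maximal data.

Near each maximal datum, the map $z\mapsto(Y,\theta,\zeta)$ has the smooth inverse
$$(Y,\theta,\zeta)\mapsto Y^*\Xi(\zeta,\theta).$$
One composition is the identity by Lemma 4. For the other, covariance lets us assume $Y(z)=x$. By Lemma A3, $z$ is then a reparametrized small graph in the development of $\zeta(z)$. This graph solves (3.10) with $\theta=\theta(z)$, so it is the one found in Step 1.

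On the maximal data the map is a homeomorphism onto $G\times\{0\}\times\mathcal R$. By Lemma A4 it is a diffeomorphism of a neighbourhood $\mathcal W\subset\mathcal C$ of all maximal data onto an open set.

To compute $\omega$ on $\mathcal W$, consider the homotopy $(\zeta,\theta)\mapsto\zeta_{\lambda u(\zeta,\theta)}$, $0\le\lambda\le1$, which lies in $\mathcal C$. By the ADM equations, its velocity is the Hamiltonian vector field of the constraints smeared with a lapse and a shift in $E_1$. Its contraction with $\omega$ is minus the smeared variation of the constraints, with no surface term by (A2). This vanishes along $\mathcal C$.

By Cartan's homotopy formula the pull-back of $\omega$ does not depend on $\lambda$. By (3.3), the remaining pull-backs by elements of $G$ do not change it either. Therefore
$$\omega|_{\mathcal W}=\zeta^*\omega_{\mathcal R}. \tag{3.12}$$

*Step 3: the momenta.* For $P\in E_{-2}$ and $\Pi\in E_0$ put
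$$\nu=(\Pi\circ Y)\det\partial Y,\qquad\theta_\alpha=(\partial_\alpha\theta)\circ Y .$$
Varying $\theta\circ Y=T$ gives
$$\langle P,\delta Y\rangle+\langle\Pi,\delta\theta\rangle=\big\langle D^T(P_\alpha-\nu\theta_\alpha),\delta\hat g\big\rangle+\langle\nu,\delta T\rangle. \tag{3.13}$$
For $z=(\hat g,T;A,\mu)\in\mathcal W$, and wherever $\mu-\nu>0$, define
$$\Psi(z,P,\Pi)=\big(\hat g,\ T;\ A+D^T(P_\alpha-\nu\theta_\alpha),\ \mu-\nu\big). \tag{3.14}$$
This translation does not change $Y$ or $\theta$. By (3.5) and (3.13) we have exactly
$$\Psi^*\Theta'=\Theta'|_{\mathcal W}+\langle P,\delta Y\rangle+\langle\Pi,\delta\theta\rangle. \tag{3.15}$$

We must invert $\Psi$ near $\mathcal P_0$. In York's variables,
$$\langle J,\xi\rangle=\langle A,\mathcal L_\xi\hat g\rangle-\langle\mu\,\partial_iT,\xi^i\rangle .$$
Evaluate (3.13) on the variation generated by $\xi$, for which $\delta Y=\xi^i\partial_iY$ and $\delta\theta=0$. This shows that the translation (3.14) adds $P_\alpha\partial_iY^\alpha$ to $J_i$.

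Now let $w=(\hat g,T;A',\mu')$ be given. The condition $J(z)=0$ fixes $P$ through $J_i(w)=P_\alpha\partial_iY^\alpha$. Writing $\phi^6=\mu'+\nu$, the condition $H(z)=0$ becomes
$$-8\hat\Delta\phi+\hat R\phi+\tfrac38T^2\phi^5=|A|^2\phi^{-7},\qquad A=A'-D^TP+D^T\big[(\phi^6-\mu')\theta_\alpha\big]. \tag{3.16}$$

On $\mathcal P_0$ we have $T=0$ and $\theta_\alpha=0$. Then (3.16) reduces to (3.6) and has exactly one positive solution. The linearization at that solution is
$$-8\hat\Delta+\hat R+7|A|^2\phi^{-8},$$
an isomorphism by Lemma A1. By (R2) the non-local term in (3.16) is of lower order, so Lemma A2 solves (3.16) smoothly near each point of $\mathcal P_0$.

Thus $\Psi$ is a local diffeomorphism at all points with $T=0$, and it maps the set of these points homeomorphically onto $\mathcal P_0$. By Lemma A4 it maps a neighbourhood $\mathcal V$ of this set diffeomorphically onto an open set $\mathcal U\supset\mathcal P_0$.

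Remove from $\mathcal U$ the points $z\in\mathcal C$ for which $(z,0,0)\notin\mathcal V$. They form a closed set disjoint from $\mathcal P_0$. Since $\Psi(z,0,0)=z$, injectivity now gives $\mathcal C\cap\mathcal U=\{P=0,\Pi=0\}$. Eqs. (3.12) and (3.15) give the formula for $\omega$ in (3.9). ∎

### E. Data with Arbitrary York Time.

The same three steps work locally at any vacuum datum, if the variables (3.7) are replaced by suitable linear ones.

**Theorem 4.** *Every $z_0\in\mathcal C$ has a neighbourhood in $\mathcal P$ with coordinates $(Q,P,\zeta)$ in which*
$$\omega=\delta P\wedge\delta Q+\omega_W,\qquad\mathcal C=\{P=0\}.$$
*They range over an open subset of $E_{-1}^4\times E_0^4\times W$, where $(W,\omega_W)$ is a weakly symplectic Fréchet space.*

*Proof.* Write $\mathcal H=(H,J)$ and $V=E_0\times E_{-1}$. For $n\in E_1^4$, let $X_n\in V$ be the gauge vector at $z_0$, so that $\omega(v,X_n)=\langle n,d\mathcal H\,v\rangle$.

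We first show that $X_n=0$ implies $n=0$. The equation $X_n=0$ expresses $\partial\partial n$ linearly through $\partial n$ and $n$, with coefficients in $H_{b-1}$ and $H_{b-2}$. Then (A4) gives $n\in H_{a+1}$, and a second use of the equation gives $n\in H_{-1/2}$. Killing initial data with this decay vanish (Theorem 3.6 of Ref. [18]).

For $P\in E_0^4$ put $SP=(P^0g_0,\ \mathbb L\vec P)\in V$. Here $\mathbb L$ is the conformal Killing operator of $g_0$, with values in contravariant densities. The map $S$ is injective. Its image is isotropic, because $\mathbb L\vec P$ is trace-free.

Up to non-zero factors, the operator $L=d\mathcal H\circ S$ is the direct sum of $\Delta$ and $\mathrm{div}\,\mathbb L$, plus lower order terms. These map $E_0^{s+2}$ into $H^{s+1}_{2b-2}$, so they are compact as maps into $E_{-2}^s$. Hence $L$ is Fredholm of index zero.

If $L$ is not invertible, take $k\ne0$ in its kernel and $n\neq0$ annihilating its range. By elliptic regularity $n\in E_1^4$. Since $Sk\ne0$ and $X_n\ne0$, some $v\in V$ satisfies both $\omega(v,Sk)\ne0$ and $\langle n,d\mathcal H\,v\rangle\ne0$. Replace $SP$ by $SP+\omega(v,SP)\,v$.

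This is a symplectic transvection, so $S$ remains injective with isotropic image. Pairing with $n$ shows that the new kernel is $\{P\in\ker L:\omega(v,SP)=0\}$, which has dimension one less. After finitely many such changes $L$ is invertible.

Define $Q$ by $\langle P,Q(z)\rangle=\omega(SP,z-z_0)$. Then $dQ(X_n)=L^Tn$, and $L^T$ is invertible. For an embedding $X=(u,x+\xi)$, the equation $Q(z_X)=Q'$ is a quasilinear elliptic system with linearization $L^T$. Lemma A2 solves it for $z$ near $z_0$ and small $Q'$.

Let $\zeta(z)$ be the datum obtained for $Q'=0$. By Lemma A3 and local uniqueness, $z\mapsto(Q,\zeta)$ is a local diffeomorphism of $\mathcal C$ onto an open subset of $E^4_{-1}\times(\mathcal C\cap\{Q=0\})$. The homotopy of Step 2, applied to $(\lambda u,x+\lambda\xi)$, gives $\omega|_{\mathcal C}=\zeta^*\omega$.

The map $(z,P)\mapsto z+SP$ leaves $Q$ unchanged and pulls $\omega$ back to $\omega|_{\mathcal C}+\delta P\wedge\delta Q$. It is inverted by solving $\mathcal H(w-SP)=0$ with Lemma A2, the linearization being $-L$.

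Finally put $W=\ker dQ\cap\ker d\mathcal H$ and $\omega_W=\omega|_W$. Invertibility of $L$ and $L^T$ gives
$$V=W\oplus\mathrm{im}\,S\oplus\{X_n:n\in E_1^4\}.$$
The last two summands are $\omega$-orthogonal to $W$, so $\omega_W$ is non-degenerate. Near $z_0$, the set $\mathcal C\cap\{Q=0\}$ is a graph $z_0+v-SP(v)$ over $v\in W$, and on it $\omega=\omega_W$. ∎

## IV. Comparison with Other Approaches.

The basis of Ref. [4] is explicit, but it is adapted only to the ten primary constraints and requires three distinct eigenvalues of the 3-metric. The basis of Ref. [3] requires global 3-orthogonal coordinates and metrics without isometries, and does not Abelianize the superhamiltonian constraint. Theorem 2 needs none of these hypotheses, and Theorem 3 adds the last constraint.

The idea of using gauge variables as clocks, and data on a reference slice as observables, is due to Kuchař [19]. Its formal version is well known [20]. The resulting splitting is the normal form of a coisotropic submanifold [21].

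Hájíček and Kijowski [6] obtained this normal form locally from the Darboux-Weinstein theorem. Their Banach space hypotheses meet the usual loss of derivatives, since diffeomorphisms do not act differentiably on a fixed Sobolev space. Here the exact translation (3.14) replaces the Darboux-Weinstein theorem. Theorem 4 gives the local statement unconditionally for smooth asymptotically flat data on $R^3$, and Theorem 3 makes it global in the observables of the maximal sector. For closed universes, data with symmetries obstruct such a splitting [22].

The description of the gauge-fixed constraint surface as the cotangent bundle of conformal superspace is not new. It goes back to York [14] and was developed in Refs. [23,24], where Ref. [23] also proves a slice theorem for closed Cauchy surfaces. The implicit function theorem was applied to asymptotically flat maximal slices in Ref. [25]. What Theorem 3 adds is a canonical transformation of an open set of the unconstrained phase space, with the constraints as momenta and with no restriction on the Dirac observables.

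The link between global gauges and the topology of the gauge group is due to Singer, and is familiar for superspace [26]. In that framework a continuous section is what one expects from Hatcher's theorem. Theorem 1 provides what a canonical transformation needs in addition: smoothness, gain of derivatives, and a transposed derivative preserving the fall-off and parity of the momenta. It also gives a version of the intrinsic coordinates of Bergmann and Komar [27] on the 3-surface which never degenerates, even at flat space, at the price of non-locality.

## V. Conclusions.

On $R^3$ the space diffeomorphisms admit a smooth global gauge fixing, and thirteen constraints of tetrad gravity are momenta everywhere. On a neighbourhood of all maximal data the superhamiltonian constraint becomes a momentum too. Its conjugate gauge variable is the York time, read in covariant 3-coordinates. The resulting gauge represents exactly once every gauge class which contains a maximal slice.

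Three limitations remain. The map $\Phi$ rests on Hatcher's theorem and is not explicit. The Dirac observables of Theorem 3 form a globally defined symplectic manifold with a Darboux atlas, but we have not shown that one chart suffices. Finally, Theorem 3 gives no lower bound for the range of $\theta$, and away from the maximal data we have only the local Theorem 4. Whether one transformation can cover the entire constraint surface is left open.

## Appendix A: Notations.

### 1. Function Spaces.

Smoothness of maps between Fréchet spaces means that all iterated directional derivatives exist and are jointly continuous. A map defined on a subset is smooth if it is locally the restriction of a smooth map.

We have $H_{a+k}\subset E_k\subset H_{b+k}$ and $\partial E_k\subset E_{k-1}$. Since $2b<a$,
$$H_{b+k}\cdot H_{b+l}\subset H_{2b+k+l}\subset H_{a+k+l}\subset E_{k+l}. \tag{A1}$$
We call such products *quadratic*. Their parity never matters, so it is enough to check parity on the terms which are linear with constant coefficients.

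The pairing
$$\langle f,h\rangle=\lim_{R\to\infty}\int_{|x|<R}fh\,d^3x,\qquad f\in E_k,\quad h\in E_{-1-k}, \tag{A2}$$
is continuous. Parts of opposite parity do not contribute, and the weights of parts of equal parity add up to $-3$. Since $C_c^\infty$ is dense in each $E_k$, integrations by parts and changes of variables produce no surface terms. Transposes refer to this pairing, and $\delta P\wedge\delta Y$ stands for $\delta\langle P,\delta Y\rangle$.

After rescaling each dyadic annulus to unit size, the weighted norms become weighted sums of ordinary Sobolev norms. The standard results on composition and inversion [28] then apply. In particular, composition with a smooth outer function is smooth on each Sobolev level.

For $\psi=x+\xi$ with $\xi\in E_1$, and $f\in E_k$, the difference
$$f\circ\psi-f=\int_0^1\xi^i(\partial_if)(x+\lambda\xi)\,d\lambda \tag{A3}$$
is quadratic. So the parity conditions are preserved, $G$ is a Fréchet Lie group, and it acts smoothly on the fields.

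### 2. Elliptic Equations.

**Lemma A1.** *Let $g\in\mathcal M$. Let $L$ be the divergence of the Killing or conformal Killing operator of $g$, or else $L=-\Delta_g+U$ with $U\in H_{b-2}$. In the latter case assume $U\ge0$, or $g\in\mathcal M_+$ and $8U\ge R(g)$. Then $L:E_k^{s+2}\to E_{k-2}^s$ is an isomorphism for $k=0,1$ and $s\ge2$.*

In the scalar case the same holds for $g\in1+E_0^{s+1}$ and $U\in H^s_{b-2}$.

*Proof.* It is known [29,30] that $L:H_\beta^{s+2}\to H_{\beta-2}^s$ is an isomorphism for $-1<\beta<0$. Let $L_0$ be the flat operator. For $0<\beta<1$ it is onto, and its kernel consists of the constants. For $-2<\beta<-1$ it is injective, and its range consists of the fields with zero integral [29]. In both intervals it is therefore an isomorphism on odd fields. The terms $(L-L_0)u$ are quadratic.

Let $k=1$. Since $E_1$ contains no non-zero constants,
$$u\in E_1,\quad L_0u\in H_{a-1}\quad\Longrightarrow\quad u\in H_{a+1}. \tag{A4}$$
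Injectivity follows from the case $\beta=a+1$. For surjectivity, invert $L_0$ on the odd part of the source. The error lies in $H_{a-1}$, where $L$ can be inverted.

Let $k=0$. Invert $L$ with $\beta=b$. The solution satisfies $L_0u\in E_{-2}$, so its odd part lies in $H_a$. ∎

We write $\Delta_0$ for the flat Laplacian.

**Lemma A2.** *Let $F(\lambda,v)$ depend on a parameter $\lambda$ in a Fréchet space. Let $v_0$ be smooth, with $F(\lambda_0,v_0)=0$. Assume:*

*i) $F$ is smooth into $E^s_{k-2}$, for every $s\ge3$, for those $v\in v_0+E_k^{s+2}$ which lie in a fixed $E_k^5$-neighbourhood of $v_0$;*

*ii) $F$ is a quasilinear elliptic operator, whose principal part is one of the operators $L_0$, or a direct sum of multiples of them, up to quadratic terms, plus possibly non-local terms which are smooth into $E_{k-2}^{s+1}$;*

*iii) $\partial_vF(\lambda_0,v_0)$ is an isomorphism.*

*Then the zeros of $F$ near $(\lambda_0,v_0)$ form the graph of a smooth map $\lambda\mapsto v(\lambda)\in v_0+E_k$.*

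*Proof.* For $s=3$ this is the implicit function theorem for Banach space valued maps with parameters in a locally convex space [31]. Shrink the neighbourhood so that $\partial_vF$ remains invertible.

Elliptic regularity on the rescaled annuli improves $v(\lambda)-v_0$ by one derivative in the weight $b+k$. Lemma A1 for $L_0$ then gives the same gain in $E_k$. By induction $v(\lambda)-v_0\in E_k$.

The same argument for the linearized equation shows that $\partial_vF$ is invertible at every level $s$. Applying Ref. [31] at each level, and using uniqueness, gives smoothness in every norm on the same neighbourhood. ∎

### 3. Cauchy Developments.

Put $\Omega=\{|t|<\varepsilon\langle x\rangle\}$. Define $H_\beta(\Omega)$ as $H_\beta$, but with spacetime derivatives and the measure $\langle x\rangle^{-1}dt\,d^3x$.

**Lemma A3.** *Near any $z_0\in\mathcal C$ the following hold for some $\varepsilon>0$.*

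*i) Each $z\in\mathcal C$ has a vacuum development $\mathbf g_z$ on $\Omega$ in wave coordinates, with unit lapse and zero shift at $t=0$. The difference from the Minkowski metric lies in $H_b(\Omega)$ and depends smoothly on $z$.*

*ii) For small $(u,\xi)\in E_1^{s+2}$, the datum $z_X$ induced by $X=(u,x+\xi)$ depends smoothly on $(z,X)$ in $(1+E_0^{s+1})\times E_{-1}^s$. Up to quadratic terms,*
$$g_X=g+\mathcal L_\xi1,\qquad K_X=K-\partial\partial u. \tag{A5}$$

*iii) For small smooth $X$ and $X_1$ there are embeddings $X_2,X_3$ of the same form with $(z_X)_{X_1}=z_{X_2}$ and $(z_X)_{X_3}=z$. They depend continuously on $(z,X,X_1)$ and equal $(0,x)$ when $X=X_1=(0,x)$. Without smallness, the same relations between the embeddings hold for large $|x|$.*

*Proof.* i) Existence is the boost theorem of Christodoulou and Ó Murchadha [30], of which only small $\varepsilon$ is needed. It can be seen as follows, together with the dependence on the data.

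On the rescaled dyadic annuli the data are uniformly bounded in each Sobolev norm. The local existence theorem for the reduced Einstein equations gives a uniform rescaled time, on which all higher norms propagate. The local solutions agree on overlaps, and summing their energy estimates with the weights gives the $H_b(\Omega)$ bounds.

Derivatives with respect to parameters in the data solve linear wave equations obeying the same estimates. This proves smooth dependence. The reduced equations can also be solved off $\mathcal C$, so the map is the restriction of a smooth one.

ii) The datum $z_X$ is a smooth function of $\partial X$, $\partial\partial X$, $\mathbf g_z\circ X$ and $(\partial\mathbf g_z)\circ X$. Expanding as in (A3) gives (A5), and (A1) gives the parity conditions.

iii) By geometric uniqueness [16], there is an isometry $I$ from a smaller region of the development of $z_X$ into that of $z$, with $I(0,x)=X(x)$. Both coordinate systems are wave coordinates. Hence $I-\mathrm{id}$ solves the linear wave equation, with Cauchy data in $H_{b+1}\times H_b$.

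The linear estimates put $I-\mathrm{id}$ in $H_{b+1}$, continuously in $(z,X)$. It is small when $X$ is small. Take $X_2=I\circ X_1$ and $X_3=I^{-1}(0,\cdot)$. Expanding as in (A3), and neglecting quadratic terms,
$$X_2=X+(u_1,\xi_1),\qquad X_3=(0,x)-(u,\xi),$$
so both have the required form. For large $|x|$ the rescaled quantities are automatically small, and finite propagation speed localizes the argument there. ∎

### 4. From Local to Global Injectivity.

**Lemma A4.** *Let $f$ be a continuous map between metric spaces which is a local homeomorphism at each point of a set $\mathcal A$. If $f|_{\mathcal A}$ is a homeomorphism onto its image, then $f$ is injective on an open neighbourhood of $\mathcal A$.*

*Proof.* For $p\in\mathcal A$ choose $r_p$ such that $f$ is injective on the ball $B(p,3r_p)$. Choose $d_p$ such that $q\in\mathcal A$ and $d(f(q),f(p))<2d_p$ imply $d(q,p)<r_p$. Put
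$$V_p=B(p,r_p)\cap f^{-1}\big(B(f(p),d_p)\big).$$
Suppose $w\in V_p$, $w'\in V_q$ and $f(w)=f(w')$. Then $d(p,q)<\max(r_p,r_q)$. So $w$ and $w'$ both lie in the larger of the balls $B(p,3r_p)$ and $B(q,3r_q)$, and $w=w'$. Thus $f$ is injective on $\bigcup_pV_p$. ∎
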